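\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}
\title[Symmetry for biharmonic Steklov problems]
{Radial symmetry and a critical dimension for biharmonic equations with Steklov boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Gidas--Ni--Nirenberg problem for $\Delta^2u=f(u)$ in the unit ball of $\mathbb{R}^n$ under the hinged plate conditions $u=\Delta u-d\,\partial_\nu u=0$, where $d<n$ and $f$ is nonnegative and nondecreasing. When $n\le7$, positive solutions are radial for every $d$. When $n\ge9$, they are radial for $d\le\frac12\bigl(n+4-\sqrt{n(n-8)}\bigr)$, and symmetry breaks immediately above this value. The Green's function satisfies a Riesz rearrangement inequality for every $d$ if and only if $n\le8$. For the equation with critical Sobolev growth we obtain symmetry and uniqueness in all dimensions.
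\end{abstract}

\maketitle

In 1979, Gidas, Ni and Nirenberg \cite{GNN} proved that positive solutions of second order semilinear Dirichlet problems in a ball are radially symmetric. For fourth order equations some restriction on the nonlinearity is needed, as shown by Sweers \cite{Swe}. For nonnegative nondecreasing nonlinearities, symmetry follows from the work of Troy \cite{Tro} under Navier conditions, and is due to Berchio, Gazzola and Weth \cite{BGW2} under Dirichlet conditions. These two boundary conditions belong to the one-parameter family of Steklov conditions, which arises in the theory of hinged plates. We refer to the monograph by Gazzola, Grunau and Sweers \cite{GGS}, and to Gazzola and Sperone \cite{GazSpe}, for the background.

\medskip We let $B$ be the unit ball of $\mathbb{R}^n$, $n\ge2$, and consider solutions $u\in C^4(\overline B)$ of
\begin{equation}\label{MainEqt}
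\begin{cases}
\Delta^2u=f(u),\quad u>0&\text{in }B,\\
u=\Delta u-d\,\partial_\nu u=0&\text{on }\partial B,
\end{cases}
\end{equation}
where $\Delta=\sum_i\partial_i^2$ and $\nu$ is the outward normal. The function $f$ belongs to the class $\mathcal F$ of nondecreasing locally Lipschitz functions from $[0,\infty)$ to $[0,\infty)$. Navier conditions correspond to $d=0$, and Dirichlet conditions to $d=-\infty$. Testing \eqref{MainEqt} with $1-|x|^2$ shows that $d<n$ is necessary for a solution with $f(u)\not\equiv0$ to exist. We always assume $d<n$. Then
$$\Vert u\Vert_d^2=\int_B(\Delta u)^2dx-d\int_{\partial B}(\partial_\nu u)^2d\sigma$$
defines a Hilbert norm on $\mathcal H=H^2(B)\cap H^1_0(B)$. The associated Green's function $G$ is positive, see Gazzola and Sweers \cite{GazSwe}.

\begin{defi}\label{DefGround}
Let $F$ be a primitive of $f$. A solution $u$ of \eqref{MainEqt} is a ground state if it maximizes $\int_BF(v)dx$ among the bounded nonnegative $v\in\mathcal H$ with $\Vert v\Vert_d=\Vert u\Vert_d$.
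\end{defi}

The critical case $f(u)=u^{(n+4)/(n-4)}$, $n\ge5$, has received particular attention. Berchio, Gazzola and Weth \cite{BGW1} proved that there is no solution unless $4<d<n$. Gazzola and Pierotti \cite{GazPie} proved that in this range there is exactly one \emph{radial} solution. Semilinear hinged plates in the plane were studied by Romani \cite{Rom}. To the best of our knowledge, the literature leaves the following open.

\medskip\noindent{\bf Questions:} (Q1) {\it for which $n$ and $d$ are the solutions of \eqref{MainEqt} radial for every $f\in\mathcal F$?}

\noindent (Q2) {\it is the solution of the critical equation unique when no symmetry is assumed?}

\medskip The boundary condition couples $\Delta u$ to the normal derivative of $u$, so the theory of cooperative systems does not apply when $d\ne0$. Since $G>0$, one might still expect symmetry for all $d<n$. The answer turns out to depend on the dimension, through the sign of $4-(n-d)(d-4)$. This quantity is nonnegative for all $d<n$ when $4\le n\le8$. When $n\ge9$ it is negative precisely for $d_n<d<n+4-d_n$, where
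\begin{equation}\label{Defdn}
d_n=\frac{n+4-\sqrt{n(n-8)}}{2}\,.
\end{equation}
Note that $d_9=5$ and that $d_n$ decreases to $4$. Our first result gives conditions for symmetry.

\begin{thm}\label{SymThm}
Let $n\ge2$, $d<n$ and $f\in\mathcal F$. Suppose that we are in one of the following cases:

(i) $n\le7$,

(ii) $n=8$ and $d\le7-\sqrt5$,

(iii) $n\ge9$ and $d\le d_n$,

(iv) $n\ge5$ and $t\mapsto t^{-(n+4)/(n-4)}f(t)$ is nonincreasing.

\noindent Then every solution of \eqref{MainEqt} is radial and strictly decreasing in $|x|$.
\end{thm}

Case (iv), together with the results of \cite{BGW1,GazPie} recalled above, settles (Q2).

\begin{cor}\label{CritCor}
Let $n\ge5$ and $f(u)=u^{(n+4)/(n-4)}$. Then \eqref{MainEqt} has exactly one solution if $4<d<n$, and none otherwise.
\end{cor}

Our second result shows that the threshold $d_n$ in (iii) is sharp.

\begin{thm}\label{BreakThm}
Let $n\ge9$ and $d_n<d<n+4-d_n$. There exists a smooth, convex and globally Lipschitz $f\in\mathcal F$ for which \eqref{MainEqt} has a nonradial ground state.
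\end{thm}

The third result identifies $8$ as the critical dimension. For $\rho\in L^2(B)$ we set
$$\mathcal G\rho(x)=\int_BG(x,y)\rho(y)dy\quad\text{and}\quad E(\rho)=\int_B\rho\,\mathcal G\rho\,dx=\Vert\mathcal G\rho\Vert_d^2\,.$$
When $\rho\ge0$ we let $\rho^\star$ be its radially nonincreasing rearrangement.

\begin{thm}\label{RieszThm}
Suppose that $2\le n\le8$ and $d<n$, or that $n\ge9$ and $d\le d_n$. Then
\begin{equation}\label{RieszIneq}
E(\rho)\le E(\rho^\star)
\end{equation}
for all nonnegative $\rho\in L^\infty(B)$, with equality only if $\rho=\rho^\star$. Moreover, for every $f\in\mathcal F$, the ground states of \eqref{MainEqt} are radial. Inequality \eqref{RieszIneq} fails for some $\rho$ when $n\ge9$ and $d_n<d<n+4-d_n$.
\end{thm}

Two ranges are not fully decided here for general $f\in\mathcal F$. When $n=8$ and $7-\sqrt5<d<8$, we prove symmetry for ground states and under (iv), but not for arbitrary solutions. When $n\ge9$ and $n+4-d_n\le d<n$, we prove it only under (iv).

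\medskip We use moving planes in integral form, as in Chen, Li and Ou \cite{CLO} and in \cite{BGW2}. The usual scheme requires pointwise reflection inequalities for $G$, and our estimates do not provide them in the whole range of Theorem \ref{SymThm}. Instead we bound the defect by a second moment of $f(u)$ and move the planes only in directions where this moment is small. Such directions fill an open set, which is enough for radial symmetry. The threshold $d_n$ is the value at which the mass of $G$, namely its regular part on the diagonal, ceases to be concave at the center of the ball.

\medskip Section \ref{PtEst} contains a formula for $G$ and the pointwise estimates on which the proofs rest. Theorem \ref{SymThm} is proved in Section \ref{Planes} in cases (i)--(iii), and in Section \ref{Spheres} in case (iv). Theorem \ref{BreakThm} is proved in Section \ref{Break}, and Theorem \ref{RieszThm} in Section \ref{Riesz}.

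\section{Pointwise estimates}\label{PtEst}

Throughout the article, $\omega$ is the area of $\partial B$, $a(x)=1-|x|^2$, and
$$m=\frac n2\,,\quad\kappa=\frac{n-d}2>0\,,\quad g=\frac{d-4}2\,,\quad\delta=g+1\,.$$
Thus $\kappa+\delta=m-1$. Given $a,b\in(0,1]$, we write $X=1-a$ and $Y=1-b$. The relation
\begin{equation}\label{Defz}
z=\frac{(1-\tau X)(1-\tau Y)}{\tau}\,,\quad\text{for which}\quad\frac{\partial z}{\partial\tau}=-\frac{1-\tau^2XY}{\tau^2}\,,
\end{equation}
is a decreasing bijection between $\tau\in(0,1]$ and $z\in[ab,\infty)$. For $s>0$ we define
\begin{equation}\label{DefGamma}
\Gamma(s,a,b)=\int_0^\infty\frac{W(z,a,b)}{(s+z)^m}dz\,,\quad
W(z,a,b)=\begin{cases}z&\text{if }z\le ab,\\ ab\,\tau^{-\delta}&\text{if }z\ge ab.\end{cases}
\end{equation}
The function $\Gamma$ is positive, symmetric in $(a,b)$, and strictly decreasing in $s$. Subscripts denote partial derivatives. The function $W$ is continuous, $W_a=0$ for $z<ab$, and
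\begin{equation}\label{Wa}
W_a=b\,\tau^{-\delta}\Bigl(1-\delta\,\frac{\tau a(1-\tau Y)}{1-\tau^2XY}\Bigr)
\end{equation}
for $z>ab$. Since $\max(1,z)\le\tau^{-1}\le z+2$, we have $W+|W_a|\le C(1+z)^\delta$. Hence, for $s\le4$,
\begin{equation}\label{Rough}
\Gamma+|\Gamma_a|+|\Gamma_b|+\sqrt s\,\bigl(|\Gamma_s|+|\Gamma_{sa}|+|\Gamma_{sb}|\bigr)\le Cs^{\frac{1-n}2}\,,
\end{equation}
where $C$ depends only on $n$ and $d$. The goal of this section is the following proposition.

\begin{prop}\label{MainProp}
Suppose that $2\le n\le8$ and $d<n$, or that $n\ge9$ and $d\le d_n$. Then
\begin{equation}\label{Est1}
\Gamma_a>0\quad\text{and}\quad s\,\Gamma_{sb}\le\max(\delta,0)\,\Gamma_a
\end{equation}
for all $s>0$ and $a,b\in(0,1]$. In cases (i)--(iii) of Theorem \ref{SymThm} there also exist $c>\frac2{n-1}$ and a bounded Borel function $\psi\ge0$ on $(0,1]$ such that
\begin{equation}\label{Est2}
\begin{split}
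&\Gamma_{sb}(s,a,b)\le\psi(b)\quad\text{for all }s>0\,,\\
&\Gamma_a(s,a,b)>c\,Y\psi(b)\quad\text{for all }0<s\le(\sqrt X+\sqrt Y)^2\,.
\end{split}
\end{equation}
\end{prop}

We need two lemmas. The first relates $\Gamma$ to the Green's function.

\begin{lem}\label{LemGreen}
Let $n\ge2$ and $d<n$. For all $x\ne y$ in $B$,
$$G(x,y)=\frac1{8\omega}\,\Gamma\bigl(|x-y|^2,a(x),a(y)\bigr)\,.$$
Moreover, if $\rho\in L^\infty(B)$ is radial, nonnegative and nonzero, then $\mathcal G\rho$ is strictly decreasing in $|x|$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemGreen}]
We use the decomposition of $\mathcal H$ by Steklov eigenfunctions, see Ferrero, Gazzola and Weth \cite{FGW1} and \cite{BGW1}. Let $(P_{\ell,j})$ be homogeneous harmonic polynomials, of degree $\ell$, forming an orthonormal basis of $L^2(\partial B)$, and let $\phi_{\ell,j}=(1-|x|^2)P_{\ell,j}$. Then $\Delta\phi_{\ell,j}=-2(n+2\ell)P_{\ell,j}$. Thus the $\phi_{\ell,j}$'s form an orthogonal basis of the space of biharmonic functions in $\mathcal H$, which is the orthogonal complement of $H^2_0(B)$, and $\Vert\phi_{\ell,j}\Vert_d^2=8(\ell+\kappa)$.

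Write $s=|x-y|^2$, $a=a(x)$ and $b=a(y)$. We obtain
$$G(x,y)=G_D(x,y)+\frac{ab}8\sum_{\ell,j}\frac{P_{\ell,j}(x)P_{\ell,j}(y)}{\ell+\kappa}\,,$$
where $G_D$ is the Green's function for Dirichlet conditions. Boggio's formula \cite{Bog,GGS} reads
$$G_D(x,y)=\frac{s^{2-m}}{4\omega}\int_1^{\sqrt{1+ab/s}}\frac{v^2-1}{v^{n-1}}dv=\frac1{8\omega}\int_0^{ab}\frac{z\,dz}{(s+z)^m}\,.$$
By the expansion of the Poisson kernel in spherical harmonics,
\begin{equation}\label{Series}
\sum_{\ell,j}\frac{P_{\ell,j}(x)P_{\ell,j}(y)}{\ell+\kappa}=\frac1\omega\int_0^1\frac{\tau^{\kappa-1}(1-\tau^2XY)}{(1-2\tau\,x\cdot y+\tau^2XY)^m}d\tau\,.
\end{equation}
With $z$ as in \eqref{Defz} we have $1-2\tau\,x\cdot y+\tau^2XY=\tau(s+z)$. The last integral therefore equals $\int_{ab}^\infty\tau^{-\delta}(s+z)^{-m}dz$, and the formula follows.

Now let $u=\mathcal G\rho$ with $\rho$ as in the statement. Testing with $1-|x|^2$ gives $\int_B\rho\,a\,dx=-2(n-d)\omega u'(1)$, so that $u'(1)<0$. Since $\Delta u$ is radial and subharmonic, it is nondecreasing in $r=|x|$. Its integral is negative, so $\Delta u(0)<0$. Hence $r^{n-1}u'$ starts from $0$, first decreases strictly, and is then nondecreasing up to a negative value. Thus $u'<0$ in $(0,1]$.
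\end{proof}

By \eqref{Wa}, $W_a$ changes sign when $d>4$. The second lemma removes its negative part by an integration by parts. For $\tau\in(0,1)$ we set
\begin{gather*}
\alpha=1-\tau X\,,\quad\beta=1-\tau Y\,,\quad p=\frac{\tau X}\alpha\,,\quad q=\frac{\tau Y}\beta\,,\quad S=p+q\,,\\
\sigma=\tau s+\alpha\beta\,,\quad\theta=\frac{\tau s}\sigma\,,\quad\Pi=(g-S)(1+S)\,,
\end{gather*}
so that $\alpha^{-1}=1+p$ and $\beta^{-1}=1+q$. We also set
\begin{equation}\label{DefR}
\begin{split}
R&=1-\kappa g+m(1-g)S+(m-1)S^2+p^2+q^2\\
&=(1-g+2S)^2-2pq+(4-m)\Pi\,.
\end{split}
\end{equation}
The two expressions agree because $\kappa=m-2-g$. Finally we define
\begin{equation}\label{DefP}
\begin{split}
P&=\Pi-R-\delta q\\
&=(\kappa+1)g-1-(m+1)(1-g)S-mS^2-p^2-q^2-\delta q\,,
\end{split}
\end{equation}
and
$$D=\begin{cases}\alpha\beta\,(\delta p+R+m\theta\Pi)&\text{if }S<g,\\ \beta(1+S)&\text{if }S\ge g.\end{cases}$$

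\begin{lem}\label{LemIPP}
Let $n\ge2$ and $d<n$. For all $s>0$ and $a,b\in(0,1]$,
\begin{align}
\Gamma_a&\ge b\int_0^1\tau^{\kappa-1}(1-\tau)\,\sigma^{-m}D\,d\tau\,,\label{Lower}\\
\Gamma_{sb}&\le ma\int_{\{S<g\}}\tau^{\kappa}(1-\tau)\,\alpha\beta\,\sigma^{-m-1}P\,d\tau\,.\label{Upper}
\end{align}
Moreover, $\Gamma_{sb}\le0$ when $\delta b\le1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemIPP}]
By \eqref{Defz} and \eqref{Wa},
\begin{equation}\label{Exact}
\Gamma_a=b\int_0^1\tau^{\kappa-1}\sigma^{-m}A\,d\tau\,,\quad\Gamma_{sb}=-ma\int_0^1\tau^{\kappa}\sigma^{-m-1}\tilde A\,d\tau\,,
\end{equation}
where
$$A=1-\tau^2XY-\delta\tau a\beta=\alpha\beta\bigl(S-g+\delta(1-\tau)(1+p)\bigr)$$
and $\tilde A$ is obtained by exchanging $a$ and $b$. Since $\tilde A\ge\alpha(1-\delta b\tau)$, the last assertion of the lemma is clear.

Where $S\ge g$, the inequality $(1-\tau)(1+p)\le1$ gives
$$A\ge\alpha\beta(1-\tau)(1+p)(S-g+\delta)=(1-\tau)\beta(1+S)\,.$$
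To treat the set where $S<g$ we introduce
$$\Phi(\tau)=\tau^\kappa(1-\tau)\,\alpha\beta\,\sigma^{-m}(g-S)_+\,,$$
which is absolutely continuous and vanishes at $0$ and $1$. We have
$$\tau(\log\alpha\beta)'=-S\,,\quad\tau(\log\sigma)'=\theta(1+S)-S\,,\quad\tau S'=S+p^2+q^2\,.$$
Hence, where $S<g$,
\begin{multline*}
\Phi'=\tau^{\kappa-1}\alpha\beta\sigma^{-m}\Bigl(S-g\\
+(1-\tau)\bigl[(g-S)(\kappa+1+(m-1)S)-m\theta\Pi-S-p^2-q^2\bigr]\Bigr)\,.
\end{multline*}
The square bracket equals $\delta-R-m\theta\Pi$. Therefore
$$\tau^{\kappa-1}\sigma^{-m}A-\Phi'\ge\tau^{\kappa-1}(1-\tau)\sigma^{-m}D$$
almost everywhere in $(0,1)$, and \eqref{Lower} follows by integration.

The same computation applies to the second integral in \eqref{Exact}, with $a$ and $b$ exchanged and $(\kappa,m)$ replaced by $(\kappa+1,m+1)$. This leaves $g$ unchanged and, by \eqref{DefR}, replaces $R$ by $R-\Pi$. Dropping the nonnegative term $(m+1)\theta\Pi$ and the contribution of $\{S\ge g\}$, we get \eqref{Upper}.
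\end{proof}

\begin{proof}[Proof of Proposition \ref{MainProp}]
If $g\le0$, the set $\{S<g\}$ is empty and Lemma \ref{LemIPP} gives the result with $\psi\equiv0$. We assume $g>0$. When $n\ge9$, the hypothesis $d\le d_n$ gives $\kappa g\le1$ and $g\le\frac12$.

\medskip (1) {\it Proof of \eqref{Est1}}. We claim that
\begin{equation}\label{Rpos}
R+\delta p\ge0\quad\text{and}\quad R+\delta q\ge0\quad\text{where }S<g\,.
\end{equation}
For $n\ge9$ this is clear from the first line of \eqref{DefR}. For $n\le8$ we have $g<2$, and by the second line of \eqref{DefR} and symmetry it suffices to show that
\begin{equation}\label{R4}
(1-g+2S)^2-2pq+\delta p\ge0\,.
\end{equation}
If $S\ge g-1$, then $(1-g+2S)^2\ge S^2\ge2pq$. If $S<g-1$, then $2q<2g-2<\delta$. This proves \eqref{R4} and \eqref{Rpos}.

It follows that $D>0$, and so $\Gamma_a>0$. It also follows that $P\le\Pi$ and $D\ge m\alpha\beta\theta\Pi$ where $S<g$. Comparing \eqref{Lower} and \eqref{Upper}, we get $s\Gamma_{sb}\le\frac ab\Gamma_a$. This gives \eqref{Est1} when $\delta b>1$. When $\delta b\le1$ we already know that $\Gamma_{sb}\le0$.

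\medskip (2) {\it Proof of \eqref{Est2} when $n\le6$ or $n=8$}. If $P\le0$ where $S<g$, we may take $\psi\equiv0$. For $n\le6$ this holds by \eqref{DefR} and by \eqref{R4} with $p$ and $q$ exchanged, since $4-m\ge1$. By \eqref{DefP} it also holds when $g\le1$ and $(\kappa+1)g\le1$. This covers $n=8$ with $d\le7-\sqrt5$, as well as $n=7$ with $g\le\frac12$.

\medskip In the two remaining steps we put $\psi(b)=0$ when $\delta b\le1$, so we only have to consider $b>1/\delta$, that is $Y<g/\delta$. In these steps $x$ and $y$ stand for the numbers $\tau X$ and $\tau Y$. We always have $\sigma\ge\alpha\beta$. When $s\le(\sqrt X+\sqrt Y)^2$ we also have
\begin{equation}\label{SigmaUp}
\sigma\le(1+\sqrt{xy})^2\,.
\end{equation}

\medskip (3) {\it Proof of \eqref{Est2} when $n\ge9$}. By \eqref{DefP},
$$P\le g-(m+1)(1-g)S\le\tfrac12(1-mS)\le\tfrac12e^{-mS}\le\tfrac12(\alpha\beta)^m\,.$$
Since $1/g\ge\kappa\ge m-\frac52$, the first inequality also shows that $P>0$ forces $q<\bigl((m+1)(m-\frac72)\bigr)^{-1}$, that is
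$$y<y_0=\bigl(m^2-\tfrac52m-\tfrac52\bigr)^{-1}\,.$$
By \eqref{Upper}, the first estimate in \eqref{Est2} holds with
$$\psi(b)=\frac m2\int_{\{\tau Y<y_0\}}\tau^\kappa(1-\tau)d\tau\,.$$
We claim that $\sigma^{-m}D\ge0.87\,y$ when $0<y<y_0$. Since $m^2y_0$ decreases with $m\ge\frac92$, we have
$$y<\tfrac2{13}\,,\quad\beta>\tfrac{11}{13}\,,\quad n\sqrt y<3.54\,,\quad(ny)^2<1.92\,.$$
By \eqref{SigmaUp}, $\sigma^m\le e^t$ with $t=n\sqrt{xy}\le3.54\sqrt x$.

Suppose first that $S\ge g$. Then $D\ge\beta/(1-x)$. The maximum of $(1-r^2)e^{3.54r}$ on $[0,1]$ is attained where $3.54(1-r^2)=2r$, and it is less than $6.3$. Thus $\sigma^{-m}D\ge\beta/6.3\ge0.87\,y$.

Suppose next that $S<g$. Then $x<\frac13$ and $t<2.05$. Since $R\ge\frac94S$ and $x=yt^2/(ny)^2$,
$$D\ge\alpha\beta\bigl(p+\tfrac94S\bigr)\ge\tfrac{11}4x+\tfrac32y\ge1.4\,y(1+t^2)\,.$$
The function $(1+t^2)e^{-t}$ is nonincreasing and exceeds $0.66$ at $t=2.05$. This proves the claim.

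Since $b>\frac23$ and $D>0$, \eqref{Lower} now gives $\Gamma_a\ge\frac{1.16}mY\psi(b)$. Thus \eqref{Est2} holds with $c=\frac{1.15}m>\frac2{n-1}$.

\medskip (4) {\it Proof of \eqref{Est2} when $n=7$ and $\frac12<g<\frac32$}. Here $\kappa=\frac32-g$ and $(\kappa+1)g-1\le\frac9{16}$. Since $p^2+q^2\ge\frac12S^2$, we have $P\le P_0-\delta q$, where
$$P_0=\tfrac9{16}+\tfrac92(g-1)S-4S^2\le1\,.$$
Where $P>0$ we get $Pe^q\le P_0(1-q)e^q\le P_0$. Using $a\le\alpha$ and $r\le e^{r-1}$, we deduce that
$$a(\alpha\beta)^{-7/2}P\le P_0e^{5S/2}\le\tfrac9{16}\exp\Bigl(\bigl(8g-\tfrac{11}2\bigr)S-\tfrac{64}9S^2\Bigr)\le h\,,$$
where $h=\frac9{16}\exp\bigl((\frac32g-1)^2\bigr)$. So the first estimate in \eqref{Est2} holds with $\psi(b)=mh\int_0^1\tau^\kappa(1-\tau)d\tau$. The measure $\tau^{\kappa-1}(1-\tau)d\tau$ has mean $\frac\kappa{\kappa+2}$. If $N$ is its total mass, then
\begin{equation}\label{Seven1}
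Y\psi(b)\le\frac{N}\delta\,mh\mu\,,\quad\text{where}\quad\mu=\frac{g\kappa}{\kappa+2}\,.
\end{equation}

We turn to the lower bound. Where $S<g$,
$$R\ge\bigl(g-\tfrac34-\tfrac74S\bigr)^2+\tfrac7{16}+\tfrac78S-\tfrac1{16}S^2\ge\tfrac7{16}+\tfrac34S\,.$$
Hence $\delta p+R\ge\frac7{16}(1+5p)$ and $D\ge\frac7{16}\beta(1+4x)$. The latter bound also holds where $S\ge g$, since there $D\ge\beta/(1-x)$ and $(1-x)(1+4x)\le\frac{25}{16}$. By \eqref{SigmaUp} and the Cauchy--Schwarz inequality, $\sigma\le(1+\frac47x)(1+\frac74y)$. By convexity, $(1+\frac47x)^{7/2}\le1+4x$ on $[0,1]$. Therefore
$$\sigma^{-m}D\ge D_0(y)\,,\quad\text{where}\quad D_0(y)=\tfrac7{16}(1-y)\bigl(1+\tfrac74y\bigr)^{-7/2}\,.$$
The function $D_0$ is convex and decreasing on $[0,1]$. By \eqref{Lower} and Jensen's inequality,
\begin{equation}\label{Seven2}
\Gamma_a\ge\frac N\delta\,D_0(\mu/\delta)\,.
\end{equation}

We check that $D_0(\mu/\delta)>1.2\,h\mu$. For $g\le1$ we have $h<0.73$, $\mu\le0.21$ and $\mu/\delta\le\frac18$. The last two bounds amount to $g^2-1.71g+0.735\ge0$ and $14g^2-19g+7\ge0$, and both discriminants are negative. Since $D_0(\frac18)>0.19$, the inequality holds.

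For $g\ge1$ we have $\mu\le\frac15$, so $D_0(\mu/\delta)\ge D_0(\frac1{10})>0.22$. As a function of $g\in[1,\frac32)$, $\log(h\mu)$ has second derivative
$$\tfrac92-g^{-2}-\kappa^{-2}+(\kappa+2)^{-2}\le\tfrac92-5+\tfrac14<0\,.$$
At $g=\frac54$ we have $h\mu<0.169$, and the first derivative of $\log(h\mu)$ lies in $(-0.14,0)$. By concavity, $h\mu<0.18$ on the whole interval, and the inequality holds again.

By \eqref{Seven1} and \eqref{Seven2}, \eqref{Est2} holds with $c=\frac{1.2}m>\frac13$. The proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{SymThm} in cases (i)--(iii)}\label{Planes}

Let $u$ solve \eqref{MainEqt}. We put $\rho=f(u)/(8\omega)$ and let $L$ be a Lipschitz constant of $f/(8\omega)$ on $[0,\max u]$. By Lemma \ref{LemGreen},
\begin{equation}\label{Repr}
u(x)=\int_B\Gamma\bigl(|x-z|^2,a(x),a(z)\bigr)\rho(z)dz\,.
\end{equation}
In particular $\rho\not\equiv0$. With $c$ and $\psi$ as in Proposition \ref{MainProp}, and for a unit vector $e$, we define
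$$Q(e)=\int_B(z\cdot e)_+^2\,\psi(a(z))\rho(z)dz\,,\quad T=\int_B|z|^2\psi(a(z))\rho(z)dz\,.$$
The next lemma shows that planes can be moved up to the origin in any direction where $Q$ is small.

\begin{lem}\label{LemPlanes}
Suppose that one of (i)--(iii) holds, and let $u$ solve \eqref{MainEqt} with $f\in\mathcal F$. If $4Q(e)\le cT$, then $u(x-2(x\cdot e)e)\ge u(x)$ for all $x\in B$ with $x\cdot e>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemPlanes}]
We may assume $e=e_1$. For $\lambda\in(0,1)$ let $\Sigma_\lambda=B\cap\{x_1>\lambda\}$, let $\bar x$ be the reflection of $x$ in $\{x_1=\lambda\}$, and let $w_\lambda(x)=u(\bar x)-u(x)$. We set
$$N_\lambda=\{x\in\Sigma_\lambda:w_\lambda(x)<0\}\,,\quad M(\lambda)=\sup_{\lambda\le\lambda'<1}\ \sup_{\Sigma_{\lambda'}}\,\max(-w_{\lambda'},0)\,,$$
and $M(1)=0$.

\medskip (1) {\it The main inequality}. We claim that, for all $x\in\Sigma_\lambda$,
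\begin{equation}\label{KeyIneq}
w_\lambda(x)>-CM(\lambda)\Bigl(x_1-\lambda+\int_{N_\lambda}|x-y|^{1-n}dy\Bigr)\,,
\end{equation}
where $C$ does not depend on $\lambda$ or $x$. Let $\xi=x_1-\lambda$, $a=a(x)$ and $\bar a=a(\bar x)=a+4\lambda\xi$. By \eqref{Repr}, $w_\lambda(x)=I_1+I_2$, where
\begin{align*}
I_1&=\int_B\int_a^{\bar a}\Gamma_a\bigl(|\bar x-z|^2,t,a(z)\bigr)dt\,\rho(z)dz\,,\\
I_2&=\int_B\Bigl(\Gamma\bigl(|\bar x-z|^2,a,a(z)\bigr)-\Gamma\bigl(|x-z|^2,a,a(z)\bigr)\Bigr)\rho(z)dz\,.
\end{align*}
For $t\le\bar a$ we have $|\bar x-z|\le\sqrt{1-t}+|z|$. Thus \eqref{Est2} applies and gives
\begin{equation}\label{I1}
I_1>4\lambda\xi\,cT\,.
\end{equation}

For $y=(\lambda+\eta,y')\in\Sigma_\lambda$ we write $b=a(y)$, $\bar b=a(\bar y)$, and
$$K(t)=\Gamma(|x-y|^2,a,t)-\Gamma(|x-y|^2+4\xi\eta,a,t)\,.$$
The integrand of $I_2$ is nonnegative where $z_1\le\lambda$. Keeping only $\Sigma_\lambda$ and its reflection, we get
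\begin{equation}\label{I2}
I_2\ge\int_{\Sigma_\lambda}K(\bar b)\bigl(\rho(\bar y)-\rho(y)\bigr)dy+\int_{\Sigma_\lambda}\bigl(K(\bar b)-K(b)\bigr)\rho(y)dy\,.
\end{equation}
By \eqref{Rough}, $0\le K(\bar b)\le C|x-y|^{1-n}$. Since $f$ is nondecreasing, the first integral in \eqref{I2} is at least $-CLM(\lambda)\int_{N_\lambda}|x-y|^{1-n}dy$.

For the second integral we use \eqref{Est2}. With $z=(z_1,y')$,
$$K(\bar b)-K(b)\ge-4\xi\eta\int_b^{\bar b}\psi(t)dt=-8\xi\eta\int_{|\lambda-\eta|}^{\lambda+\eta}z_1\,\psi(a(z))\,dz_1\,.$$
Each of these points $z$ is the reflection of $y$ in a plane $\{x_1=\lambda'\}$ with $\lambda\le\lambda'\le y_1$. Hence $\rho(y)\le\rho(z)+LM(\lambda)$. For fixed $z$, the variable $\eta$ stays in $[\,|z_1-\lambda|,z_1+\lambda]$, and the integral of $\eta$ over this interval is $2\lambda z_1$. By Fubini's theorem,
$$\int_{\Sigma_\lambda}\bigl(K(\bar b)-K(b)\bigr)\rho(y)dy\ge-16\lambda\xi\,Q(e_1)-C\xi M(\lambda)\,.$$
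Since $4Q(e_1)\le cT$, this and \eqref{I1} prove \eqref{KeyIneq}.

\medskip (2) {\it Moving the plane}. Let $\lambda_0=\inf\{\lambda\in(0,1]:M(\lambda)=0\}$, and suppose that $\lambda_0>0$. By continuity, $M(\lambda_0)=0$. If $\lambda_0<1$, then $w_{\lambda_0}>0$ in $\Sigma_{\lambda_0}$ by \eqref{KeyIneq}. We also have $w_{\lambda_0}>0$ on $\partial B\cap\{x_1>\lambda_0\}$, because $u>0$ in $B$.

Let $\varepsilon>0$. By compactness there is $\lambda\in(0,\lambda_0)$ such that $N_{\lambda'}\subset\{\lambda'<x_1<\lambda'+\varepsilon\}$ for all $\lambda'\in[\lambda,1)$. This is obvious if $\lambda_0=1$. For $\varepsilon$ small, \eqref{KeyIneq} applied to each such $\lambda'$ gives $M(\lambda)\le\frac12M(\lambda)$. Thus $M(\lambda)=0$, a contradiction. Hence $\lambda_0=0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SymThm} in cases (i)--(iii)]
The function $Q(e)+Q(-e)$ is a nonnegative quadratic form with trace $T$. Its two smallest eigenvalues are at most $T/(n-1)$, so the form is at most $T/(n-1)$ on some great circle. The odd continuous function $Q(e)-Q(-e)$ vanishes at a point $e_0$ of this circle. Therefore
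$$4Q(\pm e_0)\le\frac{2T}{n-1}\,.$$
Since $c>\frac2{n-1}$, we have $4Q(\pm e)\le cT$ for all $e$ close to $e_0$. This also holds if $T=0$, since then $Q\equiv0$.

By Lemma \ref{LemPlanes}, $u$ is invariant under the reflection in $e^\perp$ for all such $e$. Composing with the reflection in $e_0^\perp$ and iterating, we see that $u$ is invariant under all rotations in any $2$-plane containing $e_0$. Thus $u(x)=u(|x|e_0)$. Strict monotonicity follows from Lemma \ref{LemGreen}.
\end{proof}

\section{Proof of Theorem \ref{SymThm} in case (iv)}\label{Spheres}

The case $d\le4$ is covered by (i)--(iii), so we may assume $\delta>0$. We replace planes by the totally geodesic hypersurfaces of the Poincar\'e ball, an idea used for second order equations by Kumaresan and Prajapat \cite{KumPra}. See also Li \cite{Li} for moving spheres in integral form. We keep the notations $\rho$ and $L$ of Section \ref{Planes}.

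\medskip Putting $z=ab\zeta$ in \eqref{DefGamma}, we get
$$\hat\Gamma(t,a,b):=(ab)^{m-2}\,\Gamma(abt,a,b)=\int_0^1\frac{\zeta\,d\zeta}{(t+\zeta)^m}+\int_1^\infty\frac{\tau^{-\delta}d\zeta}{(t+\zeta)^m}\,,$$
where $\tau$ is determined by
$$\zeta=\frac1\tau\Bigl(\tau+\frac{1-\tau}a\Bigr)\Bigl(\tau+\frac{1-\tau}b\Bigr)\,.$$
The right-hand side is strictly decreasing in $\tau$, $a$ and $b$ for $\tau<1$. For fixed $\zeta>1$, the quantity $\tau^{-\delta}$ is thus strictly increasing in $a$ and $b$. Consequently $\hat\Gamma$ is strictly increasing in $a$, and for $t<t'$ the difference $\hat\Gamma(t,a,b)-\hat\Gamma(t',a,b)$ is positive and increasing in $b$. Let
$$U=a^{m-2}u\,,\quad\hat\rho=a^{m+2}\rho\,,\quad t(x,y)=\frac{|x-y|^2}{a(x)a(y)}\,,\quad dV=a^{-n}dy\,.$$
Then \eqref{Repr} becomes
\begin{equation}\label{ReprHyp}
U(x)=\int_B\hat\Gamma\bigl(t(x,y),a(x),a(y)\bigr)\hat\rho(y)\,dV(y)\,.
\end{equation}

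Fix a unit vector $e$. For $\lambda\in(0,1)$ let $x\mapsto\bar x$ be the inversion in the sphere of center $e/\lambda$ orthogonal to $\partial B$, and let $\Sigma_\lambda$ be the part of $B$ inside this sphere. The inversion is a hyperbolic reflection, and $t$ is an increasing function of the hyperbolic distance. Hence it preserves $t$ and $dV$, and $t(x,y)<t(x,\bar y)$ for $x,y\in\Sigma_\lambda$. Moreover,
$$J(x)=\frac{a(\bar x)}{a(x)}=\frac{\lambda^{-2}-1}{|x-e/\lambda|^2}>1\quad\text{in }\Sigma_\lambda\,.$$

Let $x\in\Sigma_\lambda$. In \eqref{ReprHyp} written at $\bar x$ we replace the argument $a(\bar x)$ by $a(x)$, which strictly decreases the integral. Pairing $y$ with $\bar y$, we obtain
\begin{align*}
U(\bar x)-U(x)&>\int_{\Sigma_\lambda}\Bigl(\hat K(a(\bar y))\hat\rho(\bar y)-\hat K(a(y))\hat\rho(y)\Bigr)dV\\
&\ge\int_{\Sigma_\lambda}\hat K(a(y))\bigl(\hat\rho(\bar y)-\hat\rho(y)\bigr)dV\,,
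\end{align*}
where $\hat K(b)=\hat\Gamma(t(x,y),a(x),b)-\hat\Gamma(t(x,\bar y),a(x),b)$.

Let $w_\lambda(x)=J(x)^{m-2}u(\bar x)-u(x)$ and $w_\lambda^-=\max(-w_\lambda,0)$. By (iv), $J^{m+2}f(r)\ge f(J^{m-2}r)$ for $r\ge0$ and $J\ge1$. Hence $\hat\rho(\bar y)-\hat\rho(y)\ge-La(y)^{m+2}w_\lambda^-(y)$. Since $0\le\hat K(b)\le\hat\Gamma(t(x,y),a(x),b)$, it follows from \eqref{Rough} that
\begin{equation}\label{KeyHyp}
w_\lambda(x)>-C\int_{\Sigma_\lambda}|x-y|^{1-n}w_\lambda^-(y)dy
\end{equation}
in $\Sigma_\lambda$, where $C$ does not depend on $\lambda$.

The function $w_\lambda^-$ is bounded by $\max u$. By \eqref{KeyHyp} there is $\varepsilon>0$ with the following property: if $\{w_\lambda<0\}$ has measure less than $\varepsilon$, then $\sup w_\lambda^-\le\frac12\sup w_\lambda^-$, so that $w_\lambda^-\equiv0$ and $w_\lambda>0$ in $\Sigma_\lambda$. The set of $\lambda\in(0,1)$ for which $w_\lambda\ge0$ in $\Sigma_\lambda$ is therefore open. It is closed by continuity. It contains all $\lambda$ close to $1$, since $\Sigma_\lambda$ then shrinks to a point. So it is the whole of $(0,1)$.

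Letting $\lambda\to0$, we get $u(x-2(x\cdot e)e)\ge u(x)$ for $x\cdot e>0$. Since $e$ is arbitrary, $u$ is radial, and it is strictly decreasing by Lemma \ref{LemGreen}. This completes the proof of Theorem \ref{SymThm}.

\section{Proof of Theorem \ref{BreakThm}}\label{Break}

We begin with a duality lemma, which is also used in Section \ref{Riesz}. A rearrangement of $\rho$ is a function on $B$ with the same distribution function as $\rho$.

\begin{lem}\label{LemDual}
Let $n\ge2$, $d<n$ and $f\in\mathcal F$. If $u$ is a ground state of \eqref{MainEqt}, then $\rho=f(u)$ maximizes $E$ among its rearrangements.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemDual}]
Let $F^*(r)=\sup_{t\ge0}(rt-F(t))$. Since $F$ is convex, $F(u)=\rho u-F^*(\rho)$. Let $\tilde\rho$ be a rearrangement of $\rho$, and let $v=\Vert u\Vert_d\,\mathcal G\tilde\rho/\Vert\mathcal G\tilde\rho\Vert_d$. Then $v$ is bounded and positive, and $F(v)\ge\tilde\rho v-F^*(\tilde\rho)$. The functions $F^*(\rho)$ and $F^*(\tilde\rho)$ have the same integral. Since $u$ is a ground state,
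$$\Vert u\Vert_d\,\Vert\mathcal G\tilde\rho\Vert_d=\int_B\tilde\rho v\,dx\le\int_B\rho u\,dx=\Vert u\Vert_d^2\,.$$
This says that $E(\tilde\rho)\le E(\rho)$.
\end{proof}

The second lemma shows that, above the threshold, a concentrated density gains energy by leaving the center.

\begin{lem}\label{LemMass}
Let $n\ge9$ and $d_n<d<n+4-d_n$. There exists $r\in(0,\frac12)$ such that no nonzero nonnegative $\rho\in L^\infty(B)$ supported in $\{|x|\le r\}$ maximizes $E$ among its rearrangements.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemMass}]
The hypothesis means that $\kappa g>1$. We write
$$8\omega\,G(x,y)=\int_0^\infty\frac{z\,dz}{(|x-y|^2+z)^m}+H(x,y)\,.$$
The first term is translation invariant. By Boggio's formula and \eqref{Series}, $H$ is a smooth function of $(s,a,b)$ near $(0,1,1)$. By \eqref{Exact}, at this point,
$$H_a=H_b=\int_0^1\tau^{\kappa-1}(1-\delta\tau)d\tau=\frac{1-\kappa g}{\kappa(\kappa+1)}\,.$$
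Hence
$$(\partial_{x_1}+\partial_{y_1})^2H(0,0)=\frac{4(\kappa g-1)}{\kappa(\kappa+1)}>0\,.$$
We choose $r$ such that $(\partial_{x_1}+\partial_{y_1})^2H>0$ when $|x|,|y|\le2r$. For $\rho$ as in the statement, $t\mapsto E(\rho(\cdot-te_1))$ is strictly convex on $[-r,r]$. It cannot attain its maximum at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BreakThm}]
Let $f_0$ be a smooth, convex and Lipschitz function on $\mathbb R$ which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Let $F_0$ be its primitive vanishing at $0$. For $k>0$ we maximize $\int_BF_0(v-k)dx$ over $\{v\in\mathcal H:\Vert v\Vert_d\le1\}$.

A maximizer $u$ exists since $\mathcal H$ embeds compactly in $L^2(B)$. The maximum is positive since $\mathcal H$ contains functions which are unbounded from above. By scaling, $\Vert u\Vert_d=1$. Hence $u=\mathcal G(f(u))$, where $f=\Lambda f_0(\cdot-k)$ for some Lagrange multiplier $\Lambda>0$. In particular $u>0$.

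As $f$ has linear growth, \eqref{Rough} and a bootstrap show that $u$ is bounded. By elliptic regularity, see \cite[Chapter 2]{GGS}, $u$ is smooth in $\overline B$. Thus $u$ is a ground state of \eqref{MainEqt}.

Suppose that $u$ is radial. By Lemma \ref{LemGreen}, $\{u>k\}$ is then a ball centered at $0$, and its measure is at most $k^{-2}\Vert u\Vert_{L^2}^2\le Ck^{-2}$. For $k$ large, $f(u)$ is supported in $\{|x|\le r\}$. This contradicts Lemmas \ref{LemDual} and \ref{LemMass}. So $u$ is nonradial for $k$ large.
\end{proof}

\section{Proof of Theorem \ref{RieszThm}}\label{Riesz}

The last assertion of the theorem follows from Lemma \ref{LemMass}, applied to the characteristic function of a small ball centered at $0$. The assertion on ground states follows from Lemma \ref{LemDual} and the equality case in \eqref{RieszIneq}. It remains to prove \eqref{RieszIneq} with its equality case, and we may use \eqref{Est1}.

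\medskip We rely on the following theorem of Burton \cite{Bur}. If $\mathcal K$ is a compact, symmetric and strictly positive operator on $L^2(B)$, then $\int_B\rho\,\mathcal K\rho\,dx$ attains its maximum on the set of rearrangements of any nonnegative function in $L^2(B)$, and every maximizer $\rho$ coincides almost everywhere with a nondecreasing function of $\mathcal K\rho$.

Let $\rho$ maximize $E$ among the rearrangements of a bounded, nonnegative, nonzero function, and let $u=\mathcal G\rho\in C^1(\overline B)$. We may assume that $\rho=\phi(u)$ everywhere, with $\phi$ bounded and nondecreasing. It suffices to prove that $\rho$ is radial. Indeed, $u$ is then decreasing by Lemma \ref{LemGreen}, so that $\rho=\rho^\star$. After a rotation we may assume that
$$\int_Bx\rho\,dx=\ell e_1\quad\text{with }\ell\ge0\,.$$

\medskip (1) {\it Axial symmetry}. We use polarization, see Brock and Solynin \cite{BroSol} and, for higher order problems, \cite{BGW2,FGW2}. Let $e$ be a unit vector, let $B^+=B\cap\{x\cdot e>0\}$, and let $\bar x$ be the reflection of $x$ in $e^\perp$. Let $\rho_0$ and $\rho_1$ be the even and odd parts of $\rho$. Then
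$$E(\rho)=E(\rho_0)+2\int_{B^+}\int_{B^+}\bigl(G(x,y)-G(x,\bar y)\bigr)\rho_1(x)\rho_1(y)\,dx\,dy\,.$$
The kernel is positive because $\Gamma_s<0$. Replacing $\rho_1$ by the odd function equal to $|\rho_1|$ in $B^+$ produces a rearrangement of $\rho$. By maximality, $\rho_1$ does not change sign in $B^+$.

Since $\ell\,e_1\cdot e=2\int_{B^+}(x\cdot e)\rho_1dx$, we have $\rho_1\ge0$ in $B^+$ whenever $\ell\,e_1\cdot e\ge0$. In that case $u(x)\ge u(\bar x)$ in $B^+$. Consequently, on each sphere centered at $0$, both $u$ and $\rho$ are nondecreasing functions of $x_1$ alone, and they are radial if $\ell=0$.

\medskip (2) {\it A Pohozaev identity}. We define the vector fields
$$k(x,y)=x\,\Gamma_a+y\,\Gamma_b\,,\quad V(x)=\int_Bk(x,y)\rho(y)dy\,,$$
where the derivatives of $\Gamma$ are evaluated at $(|x-y|^2,a(x),a(y))$. The kernel $k$ is symmetric and $(\nabla_x+\nabla_y)G=-k/(4\omega)$. Since $\rho=\phi(u)$ and $u=0$ on $\partial B$, we have $\int_B\rho\,\partial_1u\,dx=0$. By the symmetry of $G$, this reads
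$$\int_B\int_Bk_1(x,y)\rho(x)\rho(y)\,dx\,dy=0\,.$$

Let $\partial_\varphi=x_1\partial_2-x_2\partial_1$ be the angular derivative in the $(x_1,x_2)$-plane. Since $k$ is equivariant under rotations, $(\partial_\varphi^x+\partial_\varphi^y)k_2=k_1$. By \eqref{Rough}, $|\partial_\varphi^xk_2|\le C|x-y|^{1-n}$, so we may differentiate under the integral sign. We obtain
\begin{equation}\label{Poho}
\int_B\rho\,\partial_\varphi V_2\,dx=0\,.
\end{equation}

\medskip (3) {\it The sign of $V_2$}. The function $V_2$ is odd in $x_2$. We claim that $V_2>0$ in $B\cap\{x_2>0\}$. By axial symmetry it suffices to consider $x=(x_1,x_2,0,\dots,0)$.

If $n=2$, then $\delta<0$ and $\Gamma_{sb}\le0$. Pairing $y_2$ with $-y_2$ gives $\int_By_2\Gamma_b\,\rho\,dy\ge0$, and the claim follows from $\Gamma_a>0$.

If $n\ge3$, then $\rho$ is invariant under rotations in the $(y_2,y_j)$-plane for each $j\ge3$. An integration by parts with respect to $y_2\partial_j-y_j\partial_2$ gives
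$$\int_By_2\,\Gamma_b\,\rho\,dy=-2x_2\int_By_j^2\,\Gamma_{sb}\,\rho\,dy\,.$$
We average over $j=3,\dots,n$ and note that $\sum_{j\ge3}y_j^2\le|x-y|^2$. By \eqref{Est1},
$$V_2(x)\ge x_2\Bigl(1-\frac{\max(\delta,0)}{m-1}\Bigr)\int_B\Gamma_a\,\rho\,dy>0\,,$$
since $\delta=m-1-\kappa<m-1$. This proves the claim.

\medskip (4) {\it Conclusion}. On each circle $(x_1,x_2)=r(\cos\varphi,\sin\varphi)$ in $B$, with the other coordinates fixed, $\rho$ is even in $\varphi$ and nonincreasing in $(0,\pi)$. Hence
$$\int_{-\pi}^\pi\rho\,\partial_\varphi V_2\,d\varphi=2\int_{(0,\pi)}V_2\,d(-\rho)\ge0\,.$$
By step (3), equality holds only if $\rho$ is constant in $(0,\pi)$. By \eqref{Poho}, this is the case for almost every circle. Therefore $\ell=\int_Bx_1\rho\,dx=0$, and $\rho$ is radial by step (1). Theorem \ref{RieszThm} is proved.

\begin{thebibliography}{99}

\bibitem{BGW1} E. Berchio, F. Gazzola and T. Weth, Critical growth biharmonic elliptic problems under Steklov-type boundary conditions, {\it Adv. Differential Equations} 12 (2007), 381--406.

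\bibitem{BGW2} E. Berchio, F. Gazzola and T. Weth, Radial symmetry of positive solutions to nonlinear polyharmonic Dirichlet problems, {\it J. Reine Angew. Math.} 620 (2008), 165--183.

\bibitem{Bog} T. Boggio, Sulle funzioni di Green d'ordine $m$, {\it Rend. Circ. Mat. Palermo} 20 (1905), 97--135.

\bibitem{BroSol} F. Brock and A. Yu. Solynin, An approach to symmetrization via polarization, {\it Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{Bur} G. R. Burton, Rearrangements of functions, maximization of convex functionals, and vortex rings, {\it Math. Ann.} 276 (1987), 225--253.

\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, {\it Comm. Pure Appl. Math.} 59 (2006), 330--343.

\bibitem{FGW1} A. Ferrero, F. Gazzola and T. Weth, On a fourth order Steklov eigenvalue problem, {\it Analysis} 25 (2005), 315--332.

\bibitem{FGW2} A. Ferrero, F. Gazzola and T. Weth, Positivity, symmetry and uniqueness for minimizers of second-order Sobolev inequalities, {\it Ann. Mat. Pura Appl.} 186 (2007), 565--578.

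\bibitem{GGS} F. Gazzola, H.-Ch. Grunau and G. Sweers, {\it Polyharmonic boundary value problems}, Lecture Notes in Mathematics 1991, Springer, 2010.

\bibitem{GazPie} F. Gazzola and D. Pierotti, Positive solutions to critical growth biharmonic elliptic problems under Steklov boundary conditions, {\it Nonlinear Anal.} 71 (2009), 232--238.

\bibitem{GazSpe} F. Gazzola and G. Sperone, Remarks on radial symmetry and monotonicity for solutions of semilinear higher order elliptic equations, {\it Math. Eng.} 4 (2022), no. 5, 1--24.

\bibitem{GazSwe} F. Gazzola and G. Sweers, On positivity for the biharmonic operator under Steklov boundary conditions, {\it Arch. Ration. Mech. Anal.} 188 (2008), 399--427.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, {\it Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{KumPra} S. Kumaresan and J. Prajapat, Analogue of Gidas--Ni--Nirenberg result in hyperbolic space and sphere, {\it Rend. Istit. Mat. Univ. Trieste} 30 (1998), 107--112.

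\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, {\it J. Eur. Math. Soc.} 6 (2004), 153--180.

\bibitem{Rom} G. Romani, Positivity for fourth-order semilinear problems related to the Kirchhoff--Love functional, {\it Anal. PDE} 10 (2017), 943--982.

\bibitem{Swe} G. Sweers, No Gidas--Ni--Nirenberg type result for semilinear biharmonic problems, {\it Math. Nachr.} 246/247 (2002), 202--206.

\bibitem{Tro} W. C. Troy, Symmetry properties in systems of semilinear elliptic equations, {\it J. Differential Equations} 42 (1981), 400--413.

\end{thebibliography}

\end{document}
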